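\documentclass{amsart}

\usepackage[sort&compress, round]{natbib}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\bs}{{\boldsymbol{\sigma}}}
\newcommand{\bb}{{\boldsymbol{\beta}}}
\newcommand{\bg}{{\boldsymbol{\gamma}}}
\newcommand{\bd}{{\boldsymbol{\delta}}}
\newcommand{\bt}{{\boldsymbol{\tau}}}
\newcommand{\bth}{{\boldsymbol{\theta}}}
\newcommand{\bn}{{\boldsymbol{\nu}}}
\newcommand{\bc}{{\boldsymbol{c}}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bm}{{\boldsymbol{m}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\by}{{\boldsymbol{y}}}
\newcommand{\bz}{{\boldsymbol{z}}}
\newcommand{\bN}{{\boldsymbol{N}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\scp}[2]{\langle #1, #2 \rangle}
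\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defi}[lemma]{Definition}

\begin{document}

\title[Gaussian Spaces and Hermite Spaces]
{Isomorphisms between Gaussian Spaces and Hermite Spaces:
Sharp Threshold and Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A countable tensor product of spaces of Gaussian kernels with
square-summable shape parameters $\sigma_j$ is known to be the image of a
Hermite space under an isometric isomorphism that respects point
evaluations and the $L^2$-norm. We determine the exact range of this
result. After a normalization of the $L^2$-norm, which is shown to be the
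only possible one, such an isomorphism exists if and only if
$\sum_j \sigma_j^4 < \infty$. We also find all of these isomorphisms, for
arbitrary Fourier weights of the Hermite space. As an application we
determine the polynomial convergence rates for integration and
$L^2$-approximation in the whole range. For square-summable shape
parameters these rates exceed those previously stated to be optimal.
\end{abstract}

\maketitle

\section{Introduction}

We study the Gaussian kernel
\[
L(\bx,\by) := \exp\biggl(-\sum_{j \in \N} \sigma_j^2 \cdot (x_j-y_j)^2\biggr)
\]
with shape parameters $\sigma_j>0$ on the domain
\[
\X := \biggl\{ \bx \in \R^\N \colon
\sum_{j \in \N} \sigma_j^2 \cdot x_j^2 < \infty \biggr\},
\]
and its relation to countable tensor products $K$ of Hermite kernels. The
reproducing kernel Hilbert spaces $H(L)$ and $H(K)$ are called Gaussian
spaces and Hermite spaces. Both serve as classes of inputs for integration
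and $L^2$-approximation with respect to the countable product $\mu$ of the
standard normal distribution $\mu_0$.

For finitely many variables these problems have been analyzed, e.g., by
\citet{FHW2012} in the Gaussian case and by \citet{IL15} in the Hermite
case. Countable tensor products are studied in \citet{GHHR22}. The main
result of that paper, Theorem~5.8, requires
\begin{equation}\label{sum2}
\sum_{j \in \N} \sigma_j^2 < \infty.
\end{equation}
It provides a Hermite space $H(K)$ and an isometric isomorphism from $H(K)$
onto $H(L)$ that respects point evaluations and preserves the norm of
$L^2(\mu)$. Under the same assumption \citet{GRR25} use this isomorphism to
transfer algorithms and error bounds from \citet{GHRR24} to Gaussian
spaces. They also observe that both computational problems, taken
literally, are trivial if \eqref{sum2} fails. We are not aware of any
isomorphism theorem of this kind beyond \eqref{sum2}, or of any uniqueness
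result.

If \eqref{sum2} fails, then $\mu(\X)=0$, so we first have to say what the
$L^2$-norm of $f \in H(L)$ is. As in the normalized error criterion of
tractability analysis, we divide by the norm $\kappa_d$ of the embedding of
the $d$-variate Gaussian space into $L^2(\mu)$ and put
\[
J_d f(\bx) := \kappa_d^{-1} \cdot f(x_1,\dots,x_d,0,0,\dots).
\]
The behavior of $J_d$ is decided by the condition
\begin{equation}\label{sum4}
\sum_{j \in \N} \sigma_j^4 < \infty.
\end{equation}
If \eqref{sum4} holds, then $J_d f$ converges almost everywhere and in
$L^2(\mu)$ for every $f \in H(L)$, and the limit defines an embedding $J$
of norm one. Otherwise $J_d f$ tends to zero in $L^2(\mu)$. See
Theorem~\ref{t:limit}. Given \eqref{sum2}, $J$ is a constant multiple of
the identical embedding. No other normalization is possible: every
continuous linear mapping from $H(L)$ to the measurable functions that
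commutes with translations and multiplications in finitely many variables
is a multiple of $J$, and it is zero if \eqref{sum4} fails. See
Theorem~\ref{t:unique}.

Our main result is that \eqref{sum4} is necessary and sufficient for the
existence of a Hermite space $H(K)$ and an isometric isomorphism from
$H(K)$ onto $H(L)$ that respects point evaluations and the $L^2$-norm in
this sense. See Theorems~\ref{t:iso} and \ref{t:main}. For
$\sigma_j^2 = j^{-\rho}$ the admissible range thus grows from $\rho>1$ to
$\rho>1/2$. Moreover, the Hermite space is unique up to the order of its
variables, and the isomorphism is unique up to a sign and rotations among
variables with equal shape parameters. We also classify the isomorphisms
without any requirement on the $L^2$-norm. Here the shape parameters are
arbitrary, but the Fourier weights must still be geometric. See
Theorem~\ref{t:class}.

Finally, let $\rho \geq 1/2$ denote the polynomial decay of
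$(\sigma_j^2)_{j\in\N}$. We show that the $n$-th minimal errors on $H(L)$
and on the corresponding Hermite space decay with the exact polynomial
rates
\[
\rho - 1/2
\qquad \text{and} \qquad
\min(\rho/2,\ \rho-1/2)
\]
for integration and for $L^2$-approximation, respectively. See
Theorem~\ref{t:rates}. In \citet{GRR25} the rate $(\rho-1)/2$ is stated to
be optimal for both problems if \eqref{sum2} holds. Our result improves the
upper error bound and shows that the lower error bound stated there does
not hold. See Remark~\ref{r:GRR}.

Several ingredients are classical. The relation between the kernels comes
from Mehler's formula, as in \citet{FHW2012} and \citet{GHHR22}.
Condition \eqref{sum4} is a Hilbert--Schmidt condition of the kind known
from the theorems of \citet{Kak48} and \citet{Sha62}, and we use the former
directly. The limit $Jf$ is a normalized variant of the stochastic
extension of \citet{Gro62}; cf.\ \citet[Sec.~2.2]{ALN16} for extensions
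under trace class conditions. The proof of Lemma~\ref{l:factor} adapts the
argument behind the decomposition theorem of \citet{Cra36}.

The function spaces are introduced in Section~\ref{s2}. In Section~\ref{s3}
we construct $J$ and the isomorphism, and Section~\ref{s4} contains the
classification. Integration and $L^2$-approximation are treated in
Section~\ref{s5}.

We use the following notation. Operations on sequences are componentwise,
$\ell^2(\bg)$ is the space of all $\bx \in \R^\N$ with
$\sum_j \gamma_j x_j^2 < \infty$, and
$P_d \bx := (x_1,\dots,x_d,0,\dots)$. By $c_{00}$ and $\bN$ we denote the
finitely supported sequences in $\R$ and in $\N_0$, respectively, and
$\bN_d := P_d \bN$. For $\bn \in \bN$ we put
$\bx^\bn := \prod_j x_j^{\nu_j}$ and $\bn! := \prod_j \nu_j!$. A polynomial
always depends on finitely many variables. The norm of $L^2(\mu)$ is
$\|\cdot\|_2$, and $L^0(\mu)$ is the space of classes of measurable
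functions with convergence in measure. All function spaces are real.

\section{The Function Spaces}\label{s2}

See \citet{Aro50} for basic facts about reproducing kernels. Let $M_1$ and
$M_2$ be reproducing kernels with domains $\X_1$ and $\X_2$. We say that
$T \colon H(M_1) \to H(M_2)$ \emph{respects point evaluations} if there are
mappings $m \colon \X_2 \to \R$ and $t \colon \X_2 \to \X_1$ with
\[
Tf(\bx) = m(\bx) \cdot f(t(\bx))
\]
for all $f \in H(M_1)$ and $\bx \in \X_2$. If $T$ is also an isometric
isomorphism, then expansion in an orthonormal basis gives
\begin{equation}\label{pull}
M_2(\bx,\by) = m(\bx) \, m(\by) \cdot M_1(t(\bx),t(\by)).
\end{equation}
Conversely, if \eqref{pull} holds with a bijection $t$ and a function $m$
without zeros, then $T$ is an isometric isomorphism.

\subsection{Fock Spaces}

For a positive sequence $\bg$ consider the kernel
\[
E_\bg(\bx,\by) := \exp\biggl(\sum_{j\in\N} \gamma_j \, x_j y_j\biggr)
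\]
on $\ell^2(\bg)$. The monomials
$p_\bn(\bx) := \bg^{\bn/2} \bx^\bn / \sqrt{\bn!}$ with $\bn \in \bN$ form
an orthonormal basis of $H(E_\bg)$. Since
$\int x^{2\nu} \, d\mu_0 = (2\nu-1)!!$ is bounded by $2^\nu \nu!$ and by
$\sqrt{(2\nu)!}$, we have
\begin{equation}\label{mom}
\|p_\bn\|_2^2 \leq (2\bg)^\bn
\qquad \text{and} \qquad
0 \leq \int p_\bn \, d\mu \leq \bg^{\bn/2}.
\end{equation}
The integral vanishes unless $\bn \in 2\bN$.

A function has \emph{the parity of $\bn$} if, for every $j$, a change of
the sign of $x_j$ multiplies it by $(-1)^{\nu_j}$. In the sequel $\bu$
ranges over $\bN \cap \{0,1\}^\N$.

\begin{lemma}\label{l:parity}
Let $g_\bn \in L^2(\mu)$ have the parity of $\bn$ for every $\bn \in \bN$.
Then
\[
\biggl\| \sum_{\bn \in \bN} a_\bn g_\bn \biggr\|_2^2 \leq
\sum_{\bn \in \bN} a_\bn^2 \cdot
\sup_{\bu} \sum_{\bn \in \bu + 2\bN} \|g_\bn\|_2^2,
\]
and the series converges in $L^2(\mu)$ if the right-hand side is finite.
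\end{lemma}

\begin{proof}
Functions of different parity are orthogonal. Apply the triangle inequality
and the Cauchy--Schwarz inequality within each class $\bu + 2\bN$.
\end{proof}

\begin{lemma}\label{l:fock}
Assume that $\gamma_j < 1/2$ for every $j$ and $\sum_j \gamma_j^2<\infty$.
Then $S_\bg p_\bn := p_\bn$ extends to a bounded operator
$S_\bg \colon H(E_\bg) \to L^2(\mu)$. For every $F \in H(E_\bg)$ we have
$F \circ P_d \to S_\bg F$ almost everywhere and in $L^2(\mu)$.
\end{lemma}

\begin{proof}
Put $\bth := 2\bg$ and $C := \prod_j (1-\theta_j^2)^{-1} < \infty$. Then
$\sum_{\bn \in \bu+2\bN} \bth^\bn = \bth^\bu \cdot C \leq C$, so $S_\bg$ is
bounded by \eqref{mom} and Lemma~\ref{l:parity}. For
$F = \sum_\bn a_\bn p_\bn$ we have
$F \circ P_d = \sum_{\bn \in \bN_d} a_\bn p_\bn$, which gives the
convergence in $L^2(\mu)$.

Write $F \circ P_d - F \circ P_{d-1} = G_d + G_d'$, where $G_d$ collects
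the terms with $\nu_d$ odd and $G_d'$ those with $\nu_d \geq 2$ even. With
$s_d^2 := \sum_{\bn \in \bN_d \setminus \bN_{d-1}} a_\bn^2$,
Lemma~\ref{l:parity} yields
\[
\|G_d\|_2^2 \leq C s_d^2
\qquad \text{and} \qquad
\|G_d'\|_2^2 \leq C \theta_d^2 s_d^2.
\]
As $G_d$ depends only on $x_1,\dots,x_d$ and is odd in $x_d$, the partial
sums of $\sum_d G_d$ form an $L^2$-bounded martingale. Furthermore,
$\sum_d \|G_d'\|_2 < \infty$ by the Cauchy--Schwarz inequality. Hence both
series converge almost everywhere.
\end{proof}

\subsection{Hermite Spaces}

Let $h_\nu$ be the Hermite polynomial of degree $\nu$, normalized in
$L^2(\mu_0)$, and let $h_\bn(\bx) := \prod_j h_{\nu_j}(x_j)$. A
\emph{univariate Hermite kernel} is a function
\[
k(x,y) = \sum_{\nu \in \N_0} \alpha_\nu^{-1} \cdot h_\nu(x) \, h_\nu(y)
\]
with Fourier weights such that $\alpha_0=1$, $\inf_\nu \alpha_\nu>0$, and
$k(x,x)<\infty$ for all $x \in \R$.

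\begin{defi}
Let $k_j$ be univariate Hermite kernels with Fourier weights
$\alpha_{\nu,j}$, and assume that
$\X(K) := \{\bx \in \R^\N \colon \prod_j k_j(x_j,x_j)<\infty\}$ is
non-empty. Then $K(\bx,\by) := \prod_j k_j(x_j,y_j)$ with domain $\X(K)$ is
called a \emph{Hermite kernel}.
\end{defi}

Up to constant factors this covers all Hermite kernels from
\citet{GHHR22}, and no monotonicity or further summability is assumed. The
functions $\prod_j \alpha_{\nu_j,j}^{-1/2} \cdot h_\bn$ with $\bn \in \bN$
form an orthonormal basis of $H(K)$, see
\citet[Prop.~2.1, Rem.~A.4, and Thm.~A.6]{GHHR22}.

For $0<\delta<1$ the geometric weights $\alpha_\nu = \delta^{-\nu}$ yield
the kernel $k_\delta$, and Mehler's formula states that
\begin{equation}\label{mehler}
k_\delta(x,y) = (1-\delta^2)^{-1/2} \cdot
\exp\biggl(\frac{2\delta xy - \delta^2 (x^2+y^2)}{2(1-\delta^2)}\biggr).
\end{equation}
The tensor product of kernels $k_{\delta_j}$ is denoted by $K_\bd$.

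\begin{lemma}\label{l:hermite}
We have $\X(K_\bd) \neq \emptyset$ if and only if
$\sum_j \delta_j^2<\infty$. In this case $\X(K_\bd) = \ell^2(\bd)$ and
\begin{equation}\label{normK}
\frac{K_\bd(\bx,\by)}{\sqrt{K_\bd(\bx,\bx) \, K_\bd(\by,\by)}}
= \exp\bigl(-\|\bx-\by\|_\bd^2/2\bigr),
\qquad
\|\bx\|_\bd^2 := \sum_{j\in\N} \frac{\delta_j x_j^2}{1-\delta_j^2}.
\end{equation}
Moreover, $I_\bd h_\bn := h_\bn$ extends to an injective compact operator
$I_\bd \colon H(K_\bd) \to L^2(\mu)$ of norm one, and
$I_\bd^* I_\bd h_\bn = \bd^\bn \cdot h_\bn$.
\end{lemma}

\begin{proof}
By \eqref{mehler},
$k_\delta(x,x) = (1-\delta^2)^{-1/2} \cdot \exp(\delta x^2/(1+\delta))$,
and both factors are at least one. This gives the statements about the
domain, and \eqref{normK} also follows from \eqref{mehler}. The functions
$\bd^{\bn/2} h_\bn$ and $h_\bn$ form orthonormal bases of $H(K_\bd)$ and
$L^2(\mu)$, respectively. Since $1 > \delta_j \to 0$, only finitely many
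numbers $\bd^\bn$ exceed any given positive bound.
\end{proof}

\subsection{Gaussian Spaces}

Fix an arbitrary positive sequence $\bs$. We equip $\X = \ell^2(\bs^2)$
with the scalar product $\scp{\bx}{\by} := 2\sum_j \sigma_j^2 x_j y_j$ and
its norm $|\cdot|$, so that $L(\bx,\by) = \exp(-|\bx-\by|^2/2)$. Put
$v := L(\cdot,0)$. For any positive sequence $\bt$ and
$\bg := 2\bs^2/\bt^2$ we have
$L(\bx,\by) = v(\bx) \, v(\by) \cdot E_\bg(\bt\bx,\bt\by)$. Hence
\[
W_\bt F(\bx) := v(\bx) \cdot F(\bt\bx)
\]
defines an isometric isomorphism from $H(E_\bg)$ onto $H(L)$. The
orthonormal basis $e_\bn := W_\bt p_\bn$ of $H(L)$ does not depend on
$\bt$, and each $e_\bn$ is a monomial times $v$.

As in \citet{GHHR22} we put
\[
c_j := (1+8\sigma_j^2)^{1/4}
\qquad \text{and} \qquad
\beta_j := \frac{c_j^2-1}{c_j^2+1}.
\]
It follows that
\begin{equation}\label{par}
c_j^2 = \frac{1+\beta_j}{1-\beta_j},
\qquad
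2\sigma_j^2 = \frac{\beta_j}{(1-\beta_j)^2},
\qquad
1+4\sigma_j^2 = \frac{1+\beta_j^2}{(1-\beta_j)^2}.
\end{equation}
Thus \eqref{sum4} is equivalent to $\sum_j \beta_j^2<\infty$, and it
implies $\beta_j \asymp \sigma_j^2$.

The embedding of the $d$-variate Gaussian space with shape parameters
$\sigma_1,\dots,\sigma_d$ into $L^2(\mu)$ has the norm
\[
\kappa_d := \prod_{j=1}^d (1-\beta_j)^{1/2},
\]
by \citet[Sec.~5.1]{GHHR22} and tensorization. Restriction to $P_d\X$ maps
the unit ball of $H(L)$ onto the unit ball of that space. Therefore
\[
J_d \colon H(L) \to L^2(\mu), \qquad J_d f := \kappa_d^{-1} \cdot f \circ P_d,
\]
has norm one.

\section{Gaussian Spaces as $L^2$-Subspaces}\label{s3}

\subsection{The Embedding and the Isomorphism}

For a sequence $\bt$ with $\tau_j \geq 1$ let
\[
\psi_{\bt,d}(\bx) := \prod_{j=1}^d \tau_j^{1/2} \cdot
\exp\biggl(-\frac{\tau_j^2-1}{4} \, x_j^2\biggr).
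\]
A change of variables shows that
\begin{equation}\label{scale}
\|\psi_{\bt,d} \cdot g(\bt \,\cdot)\|_2 = \|g\|_2
\end{equation}
whenever $g$ depends only on $x_1,\dots,x_d$.

\begin{lemma}\label{l:kak}
Assume that $\sum_j (\tau_j-1)^2<\infty$. Then $\bx \mapsto \bt\bx$ and its
inverse preserve $\mu$-null sets, and $\psi_{\bt,d}$ converges almost
everywhere to a function $\psi_\bt>0$. Moreover,
\[
U_\bt g(\bx) := \psi_\bt(\bx) \cdot g(\bt\bx)
\]
defines an isometric isomorphism on $L^2(\mu)$.
\end{lemma}

\begin{proof}
The square of the $j$-th factor of $\psi_{\bt,d}$ is the $\mu_0$-density of
the centered normal distribution with variance $\tau_j^{-2}$. The integral
of the factor itself is
\[
\biggl(\frac{2\tau_j}{1+\tau_j^2}\biggr)^{1/2}
= \biggl(1-\frac{(\tau_j-1)^2}{1+\tau_j^2}\biggr)^{1/2},
\]
and the product of these numbers is positive. By the theorem of
\citet{Kak48}, the image of $\mu$ under $\bx \mapsto \bt^{-1}\bx$ is then
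equivalent to $\mu$, and its density is the almost everywhere limit of
$\psi_{\bt,d}^2$. All claims follow.
\end{proof}

We will use that convergence almost everywhere together with convergence of
the $L^2$-norms to the norm of the limit implies convergence in $L^2(\mu)$.

\begin{theo}\label{t:limit}
If \eqref{sum4} is satisfied, then for every $f \in H(L)$ the limit
\[
Jf := \lim_{d \to \infty} J_d f
\]
exists almost everywhere and in $L^2(\mu)$. Otherwise
$\lim_{d\to\infty} \|J_d f\|_2 = 0$ for every $f \in H(L)$.
\end{theo}

\begin{proof}
Choose $\tau_j := (1+4\sigma_j^2)^{1/2}$, so that
$\gamma_j = 2\sigma_j^2/(1+4\sigma_j^2) < 1/2$. By \eqref{par} we have
$(1-\beta_j) \, \tau_j = (1+\beta_j^2)^{1/2}$. Hence, for $F \in H(E_\bg)$,
\[
J_d W_\bt F(\bx) = \eta_d \cdot \psi_{\bt,d}(\bx) \cdot F(P_d \bt\bx)
\qquad \text{with} \qquad
\eta_d := \prod_{j=1}^d (1+\beta_j^2)^{-1/4},
\]
and \eqref{scale} gives
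$\|J_d W_\bt F\|_2 = \eta_d \cdot \|F \circ P_d\|_2$.

If \eqref{sum4} fails, then $\eta_d \to 0$. Thus $\|J_d e_\bn\|_2 \to 0$
for every $\bn \in \bN$, and the claim follows from $\|J_d\|=1$.

If \eqref{sum4} holds, then $\eta := \lim_d \eta_d > 0$. Since $\gamma_j$
and $\tau_j-1$ are at most $2\sigma_j^2$, Lemmas~\ref{l:fock} and
\ref{l:kak} apply. They show that $J_d W_\bt F$ converges almost everywhere
to
\begin{equation}\label{JW}
J W_\bt F = \eta \cdot U_\bt S_\bg F,
\end{equation}
and that the norms converge to $\eta \cdot \|S_\bg F\|_2$, which is the
norm of this limit.
\end{proof}

Assume \eqref{sum4}. Then $\X(K_\bb) = \ell^2(\bb) = \X$ by
Lemma~\ref{l:hermite}, and $\bx \mapsto \bc\bx$ is a bijection on $\X$. For
$f \in H(K_\bb)$ and $\bx \in \X$ we define
\[
Qf(\bx) := \prod_{j=1}^\infty (1-\beta_j^2)^{1/4} \cdot
\exp\biggl(-\sum_{j\in\N} \frac{c_j^2-1}{4} \, x_j^2\biggr)
\cdot f(\bc\bx).
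\]

\begin{theo}\label{t:iso}
Assume that \eqref{sum4} is satisfied. Then the diagram
\begin{center}
\begin{tikzcd}
H(K_\bb) \arrow[r,hook,"I_\bb"] \arrow[d,"Q"] &
L^2(\mu) \arrow[d,"U_\bc"] \\
H(L) \arrow[r,hook,"J"] & L^2(\mu)
\end{tikzcd}
\end{center}
commutes, and $Q$ and $U_\bc$ are isometric isomorphisms. In particular,
$J$ is injective, compact, and of norm one. Moreover,
$f \circ P_d \to I_\bb f$ almost everywhere and in $L^2(\mu)$ for every
$f \in H(K_\bb)$.
\end{theo}

\begin{proof}
By \eqref{mehler} and \eqref{par},
\[
Qf(\bx) = K_\bb(\bc\bx,\bc\bx)^{-1/2} \cdot f(\bc\bx)
\qquad \text{and} \qquad
\|\bc\bx\|_\bb = |\bx|.
\]
Hence \eqref{normK} is an instance of \eqref{pull}, and $Q$ is an isometric
isomorphism. For $U_\bc$ apply Lemma~\ref{l:kak}, noting that
$c_j-1 \leq 2\sigma_j^2$.

From $(1-\beta_j^2)^{1/4} \cdot (1-\beta_j)^{-1/2} = c_j^{1/2}$ we obtain
\begin{equation}\label{JQ}
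J_d Q f(\bx) = \prod_{j=d+1}^\infty (1-\beta_j^2)^{1/4} \cdot
\psi_{\bc,d}(\bx) \cdot f(P_d \bc\bx),
\end{equation}
and the product tends to one. Letting $d \to \infty$ gives
$JQh_\bn = U_\bc h_\bn$, and therefore $JQ = U_\bc I_\bb$ by continuity.
The properties of $J$ follow from Lemma~\ref{l:hermite}. Finally,
\eqref{JQ}, Theorem~\ref{t:limit}, and $\psi_\bc>0$ imply
$f \circ P_d \to I_\bb f$ almost everywhere, and \eqref{JQ} and
\eqref{scale} imply $\|f \circ P_d\|_2 \to \|JQf\|_2 = \|I_\bb f\|_2$.
\end{proof}

\begin{rem}\label{r:old}
Assume \eqref{sum2}. Then $\mu(\X)=1$ and $\kappa := \lim_d \kappa_d>0$.
Since the functions from both spaces are continuous on $\X$, we get
$Jf = f/\kappa$ and $I_\bb f = f$. Thus $Q = \kappa \cdot U_\bc$ on
$H(K_\bb)$, and Theorem~\ref{t:iso} turns into \citet[Thm.~5.8]{GHHR22},
which is formulated for the kernel $\kappa^2 K_\bb$.

If \eqref{sum4} holds, but \eqref{sum2} does not, then
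$\int_\X v \, d\mu = \prod_j (1+2\sigma_j^2)^{-1/2} = 0$, so that
$\mu(\X)=0$. In this range neither $J$ nor $I_\bb$ is an identical
embedding, but both are determined by function values through almost sure
limits.
\end{rem}

\subsection{Uniqueness of the Embedding}

The next definition isolates two properties that the identical embedding
has in the case \eqref{sum2}. Recall that $H(L)$ and the class of
$\mu$-null sets are invariant under translations by $\bz \in c_{00}$.

\begin{defi}
A continuous linear mapping $R \colon H(L) \to L^0(\mu)$ is called a
\emph{realization} of $H(L)$ if the following holds for all $f,g \in H(L)$.
\begin{itemize}
\item[(R1)]
$R(f(\cdot+\bz)) = (Rf)(\cdot+\bz)$ for every $\bz \in c_{00}$.
\item[(R2)]
If $f = \phi \cdot g$ with a continuous function $\phi$ of finitely many
variables, then $Rf = \phi \cdot Rg$.
\end{itemize}
\end{defi}

\begin{theo}\label{t:unique}
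If \eqref{sum4} is satisfied, then the realizations of $H(L)$ are exactly
the scalar multiples of $J$. Otherwise zero is the only realization.
\end{theo}

\begin{proof}
For fixed $\bz$ and $\phi$, the identities in (R1) and (R2) hold for $J_d$
if $d$ is sufficiently large. Given \eqref{sum4}, they therefore hold for
$J$.

Let $R$ be a realization and $V := Rv$. By (R2), $V$ determines all
$Re_\bn$, and hence it determines $R$. Put $v_d := v \circ P_d$. For
$\bz \in P_d\X$ we have $v(\cdot+\bz) = (v_d(\cdot+\bz)/v_d) \cdot v$. By
(R1) and (R2), $V/v_d$ is thus invariant, almost everywhere, under each of
these translations. Fubini's theorem shows that
\begin{equation}\label{split}
V(\bx) = \exp\biggl(-\sum_{j=1}^d \sigma_j^2 x_j^2\biggr) \cdot
V_d(x_{d+1},x_{d+2},\dots)
\end{equation}
almost everywhere, with a measurable function $V_d$.

Assume \eqref{sum4}. Then $Jv>0$ by \eqref{JW}, and $Jv$ also has the form
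\eqref{split}. Kolmogorov's zero-one law implies that $V/Jv$ is constant,
so $R$ is a multiple of $J$.

Now let $\bs$ be arbitrary and $R \neq 0$. By \eqref{split} and the
zero-one law, $V \neq 0$ almost everywhere. The two factors in
\eqref{split} are independent. Hence the characteristic function $\chi$ of
$\ln |V|$ satisfies
\[
|\chi(\omega)| \leq
\prod_{j=1}^d \biggl| \int_\R \exp(-i\omega\sigma_j^2 x^2) \, d\mu_0(x) \biggr|
= \prod_{j=1}^d (1+4\omega^2\sigma_j^4)^{-1/4}
\]
for all $d$ and $\omega$. Since $\chi(\omega) \neq 0$ for small $\omega>0$,
we obtain \eqref{sum4}.
\end{proof}

\section{Classification of the Isomorphisms}\label{s4}

We need the following consequence of the power series description of Fock
spaces. Here $x \cdot y := \sum_{i=1}^n x_i y_i$, and $|\cdot|$ is the
Euclidean norm on $\C^n$.

\begin{lemma}\label{l:entire}
Let $M(x,y) = \sum_{\nu \in \N_0} \phi_\nu(x) \, \phi_\nu(y)$ on $\R^n$,
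and assume that $\exp(x \cdot y) - M(x,y)$ is a reproducing kernel. Then
the functions $\phi_\nu$ extend to entire functions, the series converges
locally uniformly on $\C^n \times \C^n$, and its sum satisfies
$|M(z,w)| \leq \exp((|z|^2+|w|^2)/2)$.
\end{lemma}

\begin{proof}
For a finitely supported real sequence $a$, the function
$\sum_\nu a_\nu \phi_\nu$ belongs to the space with kernel
$\exp(x \cdot y)$ and has norm at most $\|a\|_{\ell^2}$. Thus it equals
$\sum_\bn b_\bn x^\bn/\sqrt{\bn!}$ with
$\|b\|_{\ell^2} \leq \|a\|_{\ell^2}$. The latter estimate extends to
complex $a$, so that
$|\sum_\nu a_\nu \phi_\nu(z)| \leq \|a\|_{\ell^2} \cdot \exp(|z|^2/2)$.
Consequently, $\sum_\nu |\phi_\nu(z)|^2 \leq \exp(|z|^2)$. Apply the
Cauchy--Schwarz inequality and Montel's theorem.
\end{proof}

\subsection{Functions of a Single Variable}

\begin{lemma}\label{l:uni}
Let $k$ be a univariate Hermite kernel, and let $g,t \colon \R \to \R$
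satisfy
\[
g(z) \, g(w) \cdot k(t(z),t(w)) = \exp(zw)
\]
for all $z,w \in \R$. Then $t$ is affine, and $k = k_\delta$ for some
$0<\delta<1$.
\end{lemma}

\begin{proof}
Clearly, $g$ has no zeros and $t$ is not constant. By Lemma~\ref{l:entire}
the functions $\phi_\nu := \alpha_\nu^{-1/2} \cdot g \cdot h_\nu \circ t$
extend to entire functions. Hence $g t^n$ is entire for every $n \in \N_0$.
It follows that $t$ is meromorphic, and $t$ has no poles, since $g$ would
vanish to infinite order at a pole. Thus $g$ and $t$ are entire.

On $\Omega := \{z \in \R \colon t'(z) \neq 0\}$ the differential equation
$h_\nu'' - x h_\nu' = -\nu h_\nu$ turns into
\[
a_2 \phi_\nu'' + a_1 \phi_\nu' + a_0 \phi_\nu = -\nu \phi_\nu,
\]
where the coefficients do not depend on $\nu$ and
\[
a_2 = \frac{1}{(t')^2},
\qquad
a_1 = -\frac{2g'}{g \, (t')^2} - \frac{t''}{(t')^3} - \frac{t}{t'}.
\]
We may differentiate $\exp(zw) = \sum_\nu \phi_\nu(z) \, \phi_\nu(w)$
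termwise. Applying the differential operator with respect to $z$ or to $w$
gives the same series $-\sum_\nu \nu \, \phi_\nu(z) \, \phi_\nu(w)$.
Therefore
\begin{equation}\label{sym}
a_2(z) \, w^2 + a_1(z) \, w + a_0(z) = a_2(w) \, z^2 + a_1(w) \, z + a_0(w)
\end{equation}
for $z,w \in \Omega$. Inserting three distinct values of $w$ shows that
$a_0,a_1,a_2$ are polynomials of degree at most two. The identity
$a_2 \cdot (t')^2 = 1$ extends to $\C$, so $a_2$ has no complex zeros and
is constant. Hence $t$ is affine. Comparing the coefficients of $z^2 w$ in
\eqref{sym} shows that $a_1$ is affine, and thus $g'/g$ is affine, too.

We conclude that $\ln |g|$ is a polynomial of degree at most two. Since
$x \mapsto k(x,x)$ is even, this yields
\[
k(x,y) = \exp\bigl(b - \omega \cdot (x^2+y^2)/2 + \lambda \cdot xy\bigr)
\]
with $b,\omega \in \R$ and $\lambda = (t')^{-2} > 0$. The series defining
$k(\cdot,y)$ converges in $L^2(\mu_0)$, so that
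$\int k(x,y) \, d\mu_0(x) = 1$ for every $y$. This means that $1+\omega>0$,
$e^{2b} = 1+\omega$, and $\lambda^2 = \omega (1+\omega)$. For
$\delta := \lambda/(1+\omega) > 0$ we get $\delta^2 = \omega/(1+\omega) < 1$
as well as $\omega = \delta^2/(1-\delta^2)$ and
$\lambda = \delta/(1-\delta^2)$. Compare with \eqref{mehler}.
\end{proof}

\subsection{Functions of Infinitely Many Variables}

The variables are decoupled by the following description of the factors of
a Gaussian kernel.

\begin{lemma}\label{l:factor}
Let $M_1$ and $M_2$ be reproducing kernels of separable spaces on $\X$ with
$M_1 \cdot M_2 = L$. Then there exist a function $g \colon \X \to \R$ and a
continuous, symmetric, positive semidefinite bilinear form $B$ on $\X$ such
that
\[
g(\bx) \, g(\by) \cdot M_1(\bx,\by) = \exp(B(\bx,\by))
\]
for all $\bx,\by \in \X$.
\end{lemma}

\begin{proof}
The kernels $M_i$ have no zeros. Put
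\[
N_i(\bx,\by) := \frac{M_i(\bx,\by) \, M_i(0,0)}{M_i(\bx,0) \, M_i(0,\by)}.
\]
Then $N_1 \cdot N_2 = \exp\scp{\cdot}{\cdot}$ and $N_i(\cdot,0)=1$. The
latter implies that $N_i-1$ is a reproducing kernel. By the Schur product
theorem, $\exp\scp{\cdot}{\cdot} - N_1 = N_1 \cdot (N_2-1)$ is a
reproducing kernel, and the same holds with the indices interchanged.

Identify an arbitrary finite-dimensional subspace of $\X$ isometrically
with $\R^n$. By Lemma~\ref{l:entire}, $N_1$ and $N_2$ extend to entire
functions on $\C^n \times \C^n$. Their product is $\exp(z \cdot w)$, so
$N_1$ has no zeros. Hence $N_1 = \exp(\Phi)$ with an entire function $\Phi$
such that
\[
\Phi(z,0) = \Phi(0,w) = 0
\qquad \text{and} \qquad
\operatorname{Re} \Phi(z,w) \leq (|z|^2+|w|^2)/2.
\]
The Borel--Carath\'eodory inequality, applied on complex lines through the
origin, shows that $\Phi$ is a polynomial of degree at most two. Thus
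$\Phi$ is bilinear, and it is real for real arguments. It follows that
$B := \ln N_1$ is a symmetric bilinear form on $\X$. Finally,
$1 \leq N_1(\bx,\bx) \leq \exp(|\bx|^2)$ gives
$0 \leq B(\bx,\bx) \leq |\bx|^2$.
\end{proof}

\begin{theo}\label{t:class}
Let $\bs$ be arbitrary, and let $K$ be any Hermite kernel. A mapping
$T \colon H(K) \to H(L)$ is an isometric isomorphism that respects point
evaluations if and only if $K = K_\bd$ with $\sum_j \delta_j^2<\infty$ and
\[
Tf(\bx) = \pm K(t(\bx),t(\bx))^{-1/2} \cdot f(t(\bx))
\]
with a fixed sign and an affine isometry $t$ from $(\X,|\cdot|)$ onto
$(\ell^2(\bd),\|\cdot\|_\bd)$.
\end{theo}

\begin{proof}
Sufficiency follows from \eqref{normK} and \eqref{pull}. Conversely, let
$Tf = m \cdot f \circ t$ be an isometric isomorphism, where
$t = (t_j)_{j\in\N}$. By \eqref{pull},
\begin{equation}\label{prod}
L(\bx,\by) = m(\bx) \, m(\by) \cdot \prod_{j\in\N} k_j(t_j(\bx),t_j(\by)).
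\end{equation}
Fix $j$. Lemma~\ref{l:factor} provides $g$ and $B$ with
\begin{equation}\label{one}
g(\bx) \, g(\by) \cdot k_j(t_j(\bx),t_j(\by)) = \exp(B(\bx,\by)).
\end{equation}
The functions $g$ and $g \cdot t_j$ belong to $H(\exp B)$, and $g$ has no
zeros. Since the kernel $\exp B$ is continuous, so is $t_j$. Furthermore,
\begin{equation}\label{fibre}
t_j(\bx) = t_j(\by)
\quad \Leftrightarrow \quad
B(\bx-\by,\bx-\by) = 0.
\end{equation}
Indeed, the left-hand side and \eqref{one} imply
$2B(\bx,\by) = B(\bx,\bx)+B(\by,\by)$. The right-hand side implies
$B(\cdot,\bx) = B(\cdot,\by)$, so that every function from $H(\exp B)$
takes the same value at $\bx$ and $\by$.

There is no continuous injection from a plane into $\R$. Hence
\eqref{fibre} shows that $B$ has rank at most one. Also $B \neq 0$, since
the images $m$ and $m \cdot t_j$ of the polynomials $1$ and $x_j$ are
linearly independent. Thus $B(\bx,\by) = \xi(\bx) \, \xi(\by)$ with a
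continuous linear functional $\xi \neq 0$. Choose $\bx^*$ with
$\xi(\bx^*)=1$. By \eqref{fibre} we have
$t_j(\bx) = t_j(\xi(\bx) \, \bx^*)$. Lemma~\ref{l:uni}, applied to
\eqref{one} on the line $\R\bx^*$, shows that $t_j$ is affine and
$k_j = k_{\delta_j}$ for some $0<\delta_j<1$.

Consequently, $K=K_\bd$, and $\sum_j \delta_j^2<\infty$ by
Lemma~\ref{l:hermite}. The function $m=T1$ is continuous and satisfies
$m(\bx)^2 \cdot K(t(\bx),t(\bx)) = 1$, so it has the asserted form. Now
\eqref{prod} and \eqref{normK} show that $t$ is an isometry. Its range is a
closed affine subspace of $\ell^2(\bd)$. If this subspace were proper, it
would lie in the zero set of a non-zero function
$f(\bx) = b_0 + \sum_j b_j x_j$ with $\sum_j b_j^2/\delta_j<\infty$. Then
$f \in H(K_\bd)$ and $Tf=0$, which is impossible.
\end{proof}

In particular, $T^{-1}$ automatically respects point evaluations, too.
Since all separable infinite-dimensional Hilbert spaces are isometric,
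every Gaussian space is related in this way to every space $H(K_\bd)$. It
is the $L^2$-norm that restricts the shape parameters and singles out one
Hermite space.

\begin{theo}\label{t:main}
For arbitrary shape parameters the following are equivalent.
\begin{itemize}
\item[(i)]
$\sum_{j\in\N} \sigma_j^4<\infty$.
\item[(ii)]
There exist a Hermite kernel $K$, a realization $R$ of $H(L)$, and an
isometric isomorphism $T \colon H(K) \to H(L)$ that respects point
evaluations and satisfies $\|RTf\|_2 = \|f\|_2$ for every polynomial $f$.
\end{itemize}
In this case the triples $(K,R,T)$ from {\rm (ii)} are exactly those with
\[
K = K_\bd, \qquad R = \pm J, \qquad Tf = \pm Q(f \circ O),
\]
where $\bd$ is a rearrangement of $\bb$ and $O = (O_{j,i})_{j,i\in\N}$ is
an orthogonal matrix such that $O_{j,i}=0$ whenever
$\delta_j \neq \beta_i$.
\end{theo}

\begin{proof}
Assume (i), and let $\bd$ and $O$ be as stated. Up to a permutation, $O$ is
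block diagonal with finite orthogonal blocks. Hence $O$ preserves $\mu$,
and $K_\bd(O\bx,O\by) = K_\bb(\bx,\by)$ by \eqref{mehler}.
Theorems~\ref{t:iso} and \ref{t:unique} show that the triple has the
properties from (ii).

Conversely, let $(K,R,T)$ be as in (ii). Then $R \neq 0$, and
Theorem~\ref{t:unique} yields (i) and $R = \lambda J$ with
$\lambda \in \R$. By Theorem~\ref{t:class} we have $K=K_\bd$, and the
isometric isomorphism $Z := Q^{-1}T$ from $H(K_\bd)$ onto $H(K_\bb)$ has
the form $Zf = Z1 \cdot f \circ r$ with an affine bijection $r$. Since the
polynomials are dense in $H(K_\bd)$, Theorem~\ref{t:iso} implies
$|\lambda| \cdot \|I_\bb Zf\|_2 = \|I_\bd f\|_2$ for all $f \in H(K_\bd)$.
Both embeddings have norm one, so that $|\lambda|=1$ and
\[
Z^* I_\bb^* I_\bb Z = I_\bd^* I_\bd.
\]
Thus $Z$ maps each eigenspace of $I_\bd^* I_\bd$ onto the eigenspace of
$I_\bb^* I_\bb$ for the same eigenvalue. The eigenvalue one belongs to the
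constant functions only, so $Z1 = \pm 1$. The component $r_j$ of $r$ is
therefore, up to this sign, the image of the polynomial $x_j$. Hence $r_j$
is a linear combination of the finitely many $h_\bn$ with
$\bb^\bn = \delta_j$. As $r_j$ is affine and $\delta_j<1$, we obtain
\[
r_j(\bx) = \sum_{i \colon \beta_i = \delta_j} O_{j,i} \cdot x_i.
\]
The functions $r_j$ are orthonormal in $L^2(\mu)$, so $O$ has orthonormal
rows. For every $b \in {]0,1[}$ the finite block of $O$ with rows
$\{j \colon \delta_j=b\}$ and columns $\{i \colon \beta_i=b\}$ is
injective, because $r$ is. Hence each block is square and orthogonal, and
$\bd$ is a rearrangement of $\bb$.
\end{proof}

\section{Integration and $L^2$-Approximation}\label{s5}

Throughout this section we assume \eqref{sum4}. On $H(L)$,
$L^2$-approximation is the approximation of $Jf$, and integration is the
approximation of $\int Jf \, d\mu$. On $H(K_\bb)$ we use $I_\bb$ instead of
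$J$. Given \eqref{sum2}, these are the usual problems up to a constant
factor, see Remark~\ref{r:old}.

We consider algorithms $A(f) = \sum_{i} f(\bx^{(i)}) \cdot a_i$ with
finitely many nodes $\bx^{(i)} \in \X$ and with $a_i \in L^2(\mu)$ or
$a_i \in \R$, respectively. The cost of $A$ is $\sum_i \cost(\bx^{(i)})$,
where $\cost \colon \X \to [1,\infty]$ is any function such that
\begin{equation}\label{cost}
\cost(\bx) \leq C_0^{1+\#\{j \colon x_j \neq 0\}}
\end{equation}
for some $C_0 \geq 1$ and all $\bx \in c_{00}$. This covers unit cost at
arbitrary nodes. It also covers the unrestricted subspace sampling model of
\citet{KSWW10} with default value zero and at most exponentially growing
cost. Let $\err_n$ be the infimum of the worst-case errors on the unit ball
over all algorithms with cost at most $n$. With $\sup\emptyset := 0$ we put
\[
\dec := \sup\Bigl\{ r>0 \colon \sup_{n\in\N} n^r \err_n<\infty \Bigr\},
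\qquad
\rho := \sup\Bigl\{ r>0 \colon \sum_{j\in\N} \sigma_j^{2/r}<\infty \Bigr\}.
\]
We have $1/2 \leq \rho \leq \infty$, and
$\rho = \liminf_j \ln(\sigma_j^{-2})/\ln(j)$ if $\bs$ is non-increasing.

\begin{theo}\label{t:rates}
Assume that \eqref{sum4} and \eqref{cost} are satisfied. On both spaces,
$H(L)$ and $H(K_\bb)$, we have
\[
\dec =
\begin{cases}
\rho-1/2 & \text{for integration,}\\
\min(\rho/2,\ \rho-1/2) & \text{for $L^2$-approximation.}
\end{cases}
\]
\end{theo}

The upper error bound is attained by a sparse grid based on Gauss--Hermite
nodes, cf.\ \citet{Che18} and \citet{EST18}. That symmetry can improve the
rate of sparse-grid quadrature is known from \citet{ZS20} and
\citet{Dun21}, who consider other classes of integrands.

\begin{proof}
\emph{Step 1: Reduction to Fock spaces.}
The mappings $Q$ and $W_\bt$ transform function values into non-zero
multiples of function values, and they only rescale the coordinates of the
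nodes. This does not affect \eqref{cost}. By Theorem~\ref{t:iso} and
\eqref{JW}, both $L^2$-approximation problems are thus equivalent, up to a
constant factor in the error, to the approximation of $S_\bg$ on $H(E_\bg)$
with $\gamma_j = 2\sigma_j^2/(1+4\sigma_j^2)$.

If $\gamma_j<1$ and $\sum_j \gamma_j^2<\infty$, then
$\Int_\bg p_\bn := \int p_\bn \, d\mu$ defines a bounded functional on
$H(E_\bg)$ by \eqref{mom}. For integration on $H(L)$ choose
$\tau_j^2 := 1+2\sigma_j^2$ and $\bg := 2\bs^2/\bt^2$, as in
\citet{GRR25}. For $\bn \in \bN_d$ a change of variables gives
\[
\int J_d W_\bt p_\bn \, d\mu =
\prod_{j=1}^d \bigl((1-\beta_j) \, \tau_j^2\bigr)^{-1/2} \cdot \Int_\bg p_\bn.
\]
Since $(1-\beta_j) \, \tau_j^2 = 1+\beta_j^2/(1-\beta_j)$, the product has
a positive limit. Hence $F \mapsto \int J W_\bt F \, d\mu$ is a positive
multiple of $\Int_\bg$. For integration on $H(K_\bb)$ choose
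$\tau_j^2 := 1/(1-\beta_j^2)$. By \eqref{mehler},
\[
K_\bb(\bx,\by) = w(\bx) \, w(\by) \cdot E_\bb(\bt\bx,\bt\by),
\qquad
w(\bx) := \prod_{j=1}^\infty \tau_j^{1/2} \exp\bigl(-(\tau_j^2-1) x_j^2/2\bigr).
\]
The same change of variables and the last statement of
Theorem~\ref{t:iso} lead to the functional
$\prod_j \tau_j^{-1/2} \cdot \Int_\bb$.

In every case $\gamma_j \asymp \sigma_j^2$. It remains to study $S_\bg$ and
$\Int_\bg$ on $H(E_\bg)$, where we may assume that $\bg$ is non-increasing.

\emph{Step 2: Lower error bounds.}
Let $A$ be a quadrature formula with at most $n$ nodes, and put
$\by^{(i)} := \bg^{1/2} \bx^{(i)} \in \ell^2$. Its squared error is
$\sum_\bn (\Int_\bg p_\bn - A(p_\bn))^2$. The basis functions of degree two
are $\gamma_j x_j^2/\sqrt{2}$ and $\sqrt{\gamma_j\gamma_k} \, x_j x_k$ with
$j<k$. In terms of the Hilbert--Schmidt norm they contribute
\[
\frac12 \, \biggl\| \diag(\bg) - \sum_i a_i \cdot \by^{(i)} \otimes \by^{(i)}
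\biggr\|_{\mathrm{HS}}^2
\geq \frac12 \sum_{j>n} \gamma_j^2
\geq \frac{n}{2} \cdot \gamma_{2n}^2,
\]
since the subtracted operator has rank at most $n$. This yields
$\dec \leq \rho-1/2$. The same bound holds for $S_\bg$, since integrating
the output of an algorithm gives a quadrature formula whose error is not
larger. Moreover, for any $n$ nodes there is a linear combination $F$ of
$x_1,\dots,x_{n+1}$ with norm one in $H(E_\bg)$ that vanishes at the nodes.
As $\|F\|_2^2 \geq \gamma_{n+1}$, we also get $\dec \leq \rho/2$ for
$S_\bg$.

\emph{Step 3: The algorithm.}
For $m \in \N_0$ let $A_m$ denote polynomial interpolation at the $2m+1$
zeros of $h_{2m+1}$. This operator preserves parity and reproduces
polynomials of degree at most $2m$, and $A_0 f = f(0)$. The Gauss--Hermite
rule $G_m f := \int A_m f \, d\mu_0$ has positive weights and is exact up
to degree $4m+1$. Its remainder formula shows that
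$G_m(x^{2\nu}) \leq \int x^{2\nu} \, d\mu_0$ for all $\nu$. Therefore
\[
\|A_m x^\nu\|_2^2 = G_m(x^{2\nu}) \leq \|x^\nu\|_2^2
\qquad \text{and} \qquad
0 \leq G_m(x^\nu) \leq \int x^\nu \, d\mu_0.
\]
Put $\Delta_0 := A_0$ and $\Delta_m := A_m - A_{m-1}$ for $m \geq 1$. Then
$\Delta_m x^\nu = 0$ unless $m=\nu=0$ or
$1 \leq m \leq \lceil \nu/2 \rceil$. It follows that
$\sum_m \Delta_m x^\nu = x^\nu$ and
\begin{equation}\label{delta}
\sum_{m} \|\Delta_m x^\nu\|_2 \leq (\nu+1) \, \|x^\nu\|_2,
\qquad
\sum_{m} \Bigl| \int \Delta_m x^\nu \, d\mu_0 \Bigr|
\leq (\nu+1) \int x^\nu \, d\mu_0.
\end{equation}

Let $\bth := 2\bg$ for approximation and $\bth := \bg$ for integration, so
that $\theta_j<1$ in both cases. For $0<\eps<1$ we use
\[
A^{(\eps)} := \sum_{\bm \in \bN \colon \bth^\bm>\eps} \Delta_\bm,
\qquad
\Delta_\bm := \bigotimes_{j\in\N} \Delta_{m_j},
\]
or the integral of its output, respectively. The operator $\Delta_\bm$
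needs at most $\prod_{j \colon m_j>0} 4m_j$ nodes, whose non-zero
components lie in the support of $\bm$. For every $s>1/\rho$ the cost of
$A^{(\eps)}$ is therefore bounded by
\begin{equation}\label{work}
C_0 \, \eps^{-s} \sum_{\bm\in\bN} \bth^{s\bm} \prod_{j \colon m_j>0} 4C_0 m_j
= C_0 \, \eps^{-s} \prod_{j\in\N}
\biggl(1+4C_0 \sum_{m\in\N} m \, \theta_j^{sm}\biggr)
= O(\eps^{-s}).
\end{equation}

\emph{Step 4: Upper error bounds.}
We may assume that $\rho>1/2$. The function
\[
g_\bn := p_\bn - A^{(\eps)} p_\bn
= \sum_{\bm \colon \bth^\bm \leq \eps} \Delta_\bm p_\bn
\]
has the parity of $\bn$. Write $\bn = \bu+2\bk$, so that
$\lceil \bn/2 \rceil = \bu+\bk$. Then $g_\bn=0$ unless
$\bth^{\bu+\bk} \leq \eps$.

Consider approximation, and let $0<q<\min(1,2-1/\rho)$. From \eqref{mom},
\eqref{delta}, and $\nu_j+1 \leq (u_j+1)(2k_j+1)$ we obtain
\begin{align*}
\sum_{\bn \in \bu+2\bN} \|g_\bn\|_2^2
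&\leq \sum_{\bk\in\bN} \biggl(\frac{\eps}{\bth^{\bu+\bk}}\biggr)^{q}
\cdot \bth^{\bu+2\bk} \cdot \prod_{j\in\N} (u_j+1)^2 (2k_j+1)^2 \\
&= \eps^q \cdot \prod_{j \colon u_j=1} 4\theta_j^{1-q} \cdot
\prod_{j\in\N} \sum_{k\in\N_0} (2k+1)^2 \, \theta_j^{(2-q)k}.
\end{align*}
The first product is bounded uniformly in $\bu$, since $q<1$ and
$\theta_j \to 0$. The second one is finite, since $2-q>1/\rho$. By
Lemma~\ref{l:parity} the error of $A^{(\eps)}$ is $O(\eps^{q/2})$.

For integration the squared error is
$\sum_{\bn\in 2\bN} (\int g_\bn \, d\mu)^2$. The second estimates in
\eqref{mom} and \eqref{delta} lead to the same bound with $\bu=0$. Hence
the error is $O(\eps^{q/2})$ for every $0<q<2-1/\rho$.

Together with \eqref{work} this shows that $\dec \geq q/(2s)$ in both
cases. Let $s$ decrease to $1/\rho$ and $q$ increase to its upper limit.
\end{proof}

\begin{rem}\label{r:GRR}
In \citet[Sec.~1]{GRR25} the value $\dec = (\rho-1)/2$ is stated for both
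problems on $H(L)$, under \eqref{sum2} and in the unrestricted subspace
sampling model with default value zero. For $1 \leq \rho<\infty$
Theorem~\ref{t:rates} gives the strictly larger values $\rho-1/2$ and
$\rho/2$.

The discrepancy appears to arise as follows. The result is transferred from
\citet{GHRR24}, where lower bounds are derived from a space that is built
on the univariate kernel $(x-a)(y-a)$, with $a$ the default value. For
$a=0$ all functions in the space of this univariate kernel have integral
zero. Accordingly, the squared error of the rule $f \mapsto f(0)$ on
$H(K_\bb)$ is
\[
K_\bb(0,0)-1 = \prod_{j\in\N} (1-\beta_j^2)^{-1/2} - 1,
\]
which is governed by $\sum_j \beta_j^2$ and not by $\sum_j \beta_j$. We
make no claim about default values $a \neq 0$, and the transference results
of \citet{GRR25} are not affected.
\end{rem}

\end{document}
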